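\documentclass[a4paper,reqno,oneside,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Hnp}{\mathcal{H}^{(r)}(n,p)}
\newcommand{\FnD}{\mathcal{F}^{(r)}(n,\Delta)}
\newcommand{\Erm}{\mathcal{E}^{(r)}(m)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inj}{inj}

\title{The price of universality in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random hypergraph may be likely to contain each member of a family $\cF$ and yet unlikely to contain all of them at once. We show that, over all families of $r$-uniform hypergraphs on $n$ vertices with maximum degree at most $\Delta$, the largest ratio between the two thresholds is $(\ln n)^{r-r/\Delta+O(1)}$, where the $O(1)$ is bounded by an absolute constant. In particular, the Kahn--Kalai bound does not extend from containment to universality. Further, we give an explicit hypergraph with the optimal order of edges that contains all hypergraphs with $m$ edges and no isolated vertices.
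\end{abstract}

\maketitle

\section{Introduction}

We write $\FnD$ for the family of $r$-uniform hypergraphs ($r$-graphs) on $n$ vertices whose vertex degrees are at most $\Delta$. Smaller hypergraphs are padded with isolated vertices. An $r$-graph is \emph{$\cF$-universal} if every member of $\cF$ embeds into it. The aim of this paper is to find out how much denser the random $r$-graph $\Hnp$ has to be in order to contain all members of a family $\cF\subseteq\FnD$ simultaneously rather than one at a time.

The sparsest universal hypergraphs are by now well understood. A counting argument of Parczyk and Person~\cite{PP} shows that an $\FnD$-universal hypergraph has $\Omega(n^{r-r/\Delta})$ edges. This order was attained by Alon and Capalbo~\cite{AC} for graphs, and by Hetterich, Parczyk and Person~\cite{HPP} when $r$ is even, $r\mid\Delta$ or $\Delta=2$. Nenadov~\cite{Nen} came within a polylogarithmic factor in general, and Chen, Hou and Liu~\cite{CHL} recently removed this factor.

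The study of universality in random graphs goes back to Alon, Capalbo, Kohayakawa, R\"odl, Ruci\'nski and Szemer\'edi~\cite{ACKRRS}. For a single hypergraph, the theorems of Frankston, Kahn, Narayanan and Park~\cite{FKNP} and of Park and Pham~\cite{PaPh} confirm the prediction of Kahn and Kalai that a first moment calculation gives the threshold up to a factor $O(\ln n)$. They do not apply to all members of a large family at once, since their error probabilities are too large for a union bound. Campos, Morris, Morris and Riordan~\cite{CMMR} overcame this for graphs above the $2$-density threshold, at the cost of a factor $n^{\eps}$. The work~\cite{CSC} on a conjecture of Campos, Samotij and Cheng extends their argument down to the $1$-density threshold. The table lists the resulting bounds together with earlier ones.

\begin{table}[h]
\caption{Densities at which $\Hnp$ is known to be $\FnD$-universal a.a.s., for $\Delta\ge3$.}
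\begin{tabular}{|l|l|l|}
\hline
$r=2$ & $C(\ln n/n)^{1/\Delta}$ & \cite{DKRR}\\
$r=2$ & $n^{-1/(\Delta-1/2)+\eps}$ & \cite{FN}\\
$r=2$ & $n^{-2/(\Delta+2)+\eps}$ & \cite{CMMR}\\
$r=2$ & $n^{-2/(\Delta+1)+\eps}$ & \cite{CMMR,CSC}\\
\hline
$r\ge3$ & $C(\ln n/n)^{1/\Delta}$ & \cite{PP}\\
\hline
\end{tabular}
\end{table}

Another classical family is $\Erm$, which consists of the $r$-graphs with at most $m$ edges and no isolated vertex. For graphs it was introduced by Babai, Chung, Erd\H{o}s, Graham and Spencer~\cite{BCEGS}. The smallest $\Erm$-universal hypergraphs have $\Theta(m^r/\ln^r m)$ edges, by Alon and Asodi~\cite{AA} for $r=2$ and by~\cite{HPP} in general. Both constructions are random, and it is pointed out in~\cite{HPP} that an explicit one is missing.

\subsection{New results}
Let $\cF\subseteq\FnD$ contain a hypergraph with an edge. Let $p_u(\cF)$ be the value of $p$ at which $\Hnp$ is $\cF$-universal with probability $1/2$. Put $p_c(H)=p_u(\{H\})$ and $p_c(\cF)=\max_{H\in\cF}p_c(H)$. We call $p_u(\cF)/p_c(\cF)$ the \emph{price of universality} of $\cF$. Our main result shows that it is governed by the same exponent as the size of optimal universal hypergraphs.

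\begin{theorem}\label{thm:price}
There is an absolute constant $C$ such that for all $r,\Delta\ge2$ and all sufficiently large $n$,
\[
(\ln n)^{r-r/\Delta-3}\ \le\ \max_{\cF\subseteq\FnD}\frac{p_u(\cF)}{p_c(\cF)}\ \le\ (\ln n)^{r-r/\Delta+C}.
\]
\end{theorem}

Both bounds are proved in a more precise form. Let $\inj(T,H)$ be the number of embeddings of $T$ into $H$. We call $H$ \emph{$p$-sparse} if $\inj(T,H)\le n^{v(T)}p^{e(T)}$ for every $r$-graph $T$, and we let $p_s(H)$ be the least such $p$. Up to a constant factor this is the fractional expectation threshold of $H$. Throughout we set
\[
\theta=r-1-r/\Delta\ge0 .
\]

\begin{theorem}\label{thm:lower}
Let $r,\Delta\ge2$ with $\theta>0$. There is a family $\cF\subseteq\FnD$ such that $p_s(H)=O(n^{-r/\Delta})$ for all $H\in\cF$, whereas
\[
p_u(\cF)=\Omega\left(\Big(\frac{\ln n}{\ln\ln n}\Big)^{\theta}n^{-r/\Delta}\right).
\]
\end{theorem}

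So the simultaneous version of the Kahn--Kalai bound is false as soon as $\theta>1$, for instance for $3$-graphs of maximum degree $4$. Moreover, no power of the logarithm that is independent of $r$ can repair it. The upper bound comes from a different first moment condition, for which such a power does suffice.

\begin{definition}\label{def:light}
Let $H\in\FnD$ and $0<q\le1$. For $X\subseteq V(H)$ and $v\in V(H)$ put
\[
w(X)=n^{|X|}q^{e(H[X])}\qquad\text{and}\qquad b(v)=\min_{X\ni v}w(X).
\]
We say that $H$ is \emph{$q$-light} if $\sum_{v\in V(H)}1/b(v)\le2$.
\end{definition}

One should think of $b(v)$ as the number of vertices of $\mathcal H^{(r)}(n,q)$ that can play the role of $v$.

\begin{theorem}\label{thm:light}
There is an absolute constant $C$ such that the following holds for all $r,\Delta\ge2$. If $q(\ln n)^C\le p\le1$, then a.a.s.\ $\Hnp$ contains every $q$-light member of $\FnD$. The probability tends to $1$ uniformly in $p$ and $q$.
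\end{theorem}

Let $m_1(H)$ be the maximum of $e(T)/(v(T)-1)$ over all $T\subseteq H$ with $v(T)\ge2$. If $m_1(H)\le\lambda$ and $q=n^{-1/\lambda}$, then $b(v)=n$ for every $v$. This gives the following consequence, which replaces the factor $n^\eps$ of~\cite{CMMR,CSC} by a polylogarithm and covers all uniformities.

\begin{corollary}
If $p\ge n^{-1/\lambda}(\ln n)^C$, then a.a.s.\ $\Hnp$ contains every $H\in\FnD$ with $m_1(H)\le\lambda$.
\end{corollary}

For the whole of $\FnD$ one may take $\lambda=\Delta/(r-1)$, and $\lambda=(\Delta+1)/2$ when $r=2$.

We determine the exponent in Theorem~\ref{thm:price} only up to an additive constant. In particular its lower bound says nothing for graphs. The upper bound relies on the result of~\cite{CSC} stated as Theorem~\ref{thm:cover} below.

Finally, we supply the missing explicit construction for $\Erm$.

\begin{theorem}\label{thm:Erm}
For every $r\ge2$ there is an explicitly constructible $\Erm$-universal hypergraph with $O(m)$ vertices and $O(m^r/\ln^r m)$ edges.
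\end{theorem}

\subsection{Organization of the paper}
In Section~\ref{sec:light} we compare sparse and light hypergraphs and derive Theorem~\ref{thm:price} from Theorems~\ref{thm:lower} and~\ref{thm:light}. These two theorems are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, respectively, and Theorem~\ref{thm:Erm} is proved in the last section. We write $\ell=\log_2n$ and assume that $n$ is large. Constants in the $O$-notation may depend on $r$ and $\Delta$, and we do not try to optimize them or the exponent $C$.

\section{Light hypergraphs}\label{sec:light}

We begin with a counting fact. Let $T$ be a connected $r$-graph with $t$ edges and let $H\in\FnD$. By embedding the edges of $T$ one after another we see that
\begin{equation}\label{eq:maps}
\text{at most $(\Delta r!)^t$ embeddings of $T$ into $H$ send a given vertex to a given vertex.}
\end{equation}

\begin{lemma}\label{lem:thresholds}
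Every $H\in\FnD$ with an edge satisfies $p_s(H)/2\le p_c(H)=O(p_s(H)\ln n)$.
\end{lemma}

\begin{proof}
A hypergraph that contains $H$ admits at least $\inj(T,H)$ embeddings of $T$. Taking expectations gives $\inj(T,H)/2\le n^{v(T)}p_c(H)^{e(T)}$, and the first inequality follows.

Now let $T$ be an $r$-graph on a subset of $[n]$ without isolated vertices. A uniformly random copy of $H$ on $[n]$ contains $T$ with probability
\[
\frac{\inj(T,H)}{n(n-1)\cdots(n-v(T)+1)}\le\big(3^rp_s(H)\big)^{e(T)} .
\]
The second bound therefore follows from the theorem on spread measures in~\cite{FKNP}.
\end{proof}

The next lemma is the only place where the exponent $\theta$ enters the upper bound.

\begin{lemma}\label{lem:sparse-light}
There is $A=A(r,\Delta)$ such that if $H\in\FnD$ is $p$-sparse and $q=A\ell^{\theta}p\le1$, then $H$ is $q$-light.
\end{lemma}

\begin{proof}
Take $A\ge2$. Sparseness gives $w(X)\ge2^{e(H[X])}$ for all $X$. We have $b(v)\le w(\{v\})=n$, and the vertices with $b(v)=n$ contribute at most $1$ to the sum in Definition~\ref{def:light}. The others contribute at most $\sum|X|/w(X)$, where the sum is over all non-empty $X$ with $w(X)<n$.

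Consider such a set $X$ with $k$ vertices and $t$ edges. It has no isolated vertex, since deleting one would divide $w(X)$ by $n$. Hence $1\le t\le\ell$ and $rt/\Delta\le k\le rt$.

There are at most $k^{rt}/t!$ hypergraphs on $[k]$ with $t$ edges, and each has at most $n^kp^t$ embeddings into $H$. Every set $X$ with these parameters accounts for $k!$ of these embeddings and has $w(X)=n^kq^t$. As $(r-1)t-k\le\theta t$, we have
\[
\frac{k^{rt}}{k!\,t!}\le3^k(3r)^t\,k^{(r-1)t-k}\le\big(3^{r+1}r\,(r\ell)^{\theta}\big)^t .
\]
The remaining contribution is thus at most $\sum_{t\ge1}(rt)^2(3^{r+1}r^{1+\theta}/A)^t$. This is at most $1$ if $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:price}]
By Lemma~\ref{lem:thresholds}, all members of $\cF$ are $2p_c(\cF)$-sparse. The upper bound is trivial if $(\ln n)^{r-r/\Delta+C}p_c(\cF)\ge1$. Otherwise it follows from Lemma~\ref{lem:sparse-light} and Theorem~\ref{thm:light}, since $\theta=r-r/\Delta-1$.

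The lower bound is trivial if $\theta=0$. If $\theta>0$, the family from Theorem~\ref{thm:lower} has $p_c(\cF)=O(n^{-r/\Delta}\ln n)$ by Lemma~\ref{lem:thresholds}. Its price is therefore at least $(\ln n)^{\theta-1-o(1)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:light}}\label{sec:upper}

We follow the general strategy of Campos, Morris, Morris and Riordan~\cite{CMMR}. To show that an embedding exists with overwhelming probability, one shows that the possible embeddings have no cheap cover. Given a cheap family, one first hides the vertices on which it concentrates in the interior of a partial embedding. One then completes the embedding with the local lemma.

In~\cite{CMMR} the partial embedding is built from gadgets of bounded size, which costs a factor $n^\eps$. Here we obtain it from the same argument at a smaller scale. This leads to an induction over at most $\ell$ scales in which the losses do not multiply.

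\subsection{Two tools}
Let $\cA$ be a family of non-empty subsets of a finite set $\Gamma$. A \emph{cover} of $\cA$ is a family $\cU$ of non-empty sets such that every member of $\cA$ contains a member of $\cU$. Its \emph{$q$-weight} is $\sum_{U\in\cU}q^{|U|}$. We write $\Gamma_p$ for the random subset of $\Gamma$ that contains each element independently with probability $p$.

The following large deviation form of the Park--Pham theorem goes back to a question of Campos and Samotij~\cite{CS} and a conjecture of Campos and Cheng~\cite{CC}. The latter authors proved it for covers of weight comparable to $q|\Gamma|$, and the general case is from~\cite{CSC}. We state only the weak form, with an unspecified power of the logarithm, that we need.

\begin{theorem}[\cite{CSC}]\label{thm:cover}
There is an absolute constant $K$ with the following property. Let $|\Gamma|\ge3$, $M\ge1$ and $Kq(\ln|\Gamma|)^K\le p\le1$. If every cover of $\cA$ has $q$-weight at least $M$, then $\Gamma_p$ contains no member of $\cA$ with probability at most $e^{-M}$.
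\end{theorem}

The second tool is the local lemma of Lu and Sz\'ekely~\cite{LS} for random injections. We need it with two classes, so we include their short argument.

\begin{lemma}\label{lem:LLL}
Let $A_1,A_2,Z_1,Z_2$ be disjoint finite sets with $|A_j|\le|Z_j|$. Let $\varphi$ be uniformly random among the injections on $A_1\cup A_2$ that map each $A_j$ into $Z_j$. Let $\mathcal B$ be a finite list of non-empty partial injections of this kind. For $\beta\in\mathcal B$ defined on $k$ points let $x_\beta\ge2^k\,\PP(\varphi\text{ extends }\beta)$.

Suppose that for every point of the four sets, the sum of $x_\beta$ over those $\beta$ whose domain or range contains it is at most $1/4$. Then with positive probability $\varphi$ extends no member of $\mathcal B$.
\end{lemma}

\begin{proof}
Join two members of $\mathcal B$ if their domains or their ranges meet. Let $\mathcal S$ be a set of non-neighbours of $\beta$, and let $\beta'$ be any partial injection of our kind with the same domain as $\beta$. Choose a permutation $\sigma$ that preserves $Z_1$ and $Z_2$, satisfies $\sigma\beta=\beta'$, and fixes all points outside the ranges of $\beta$ and $\beta'$.

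Suppose that $\varphi$ extends $\beta$ and no member of $\mathcal S$. Every value of $\varphi$ outside the range of $\beta$ is either fixed by $\sigma$ or moved into that range. So $\sigma\varphi$ extends $\beta'$ and no member of $\mathcal S$. Consequently, conditioning on avoiding $\mathcal S$ does not increase the probability of extending $\beta$.

The product of $1-x_\gamma$ over the neighbours $\gamma$ of $\beta$ is at least $(3/4)^{2k}\ge2^{-k}$. The lopsided local lemma~\cite{ES} now gives the claim.
\end{proof}

\subsection{A chain of closed sets}
Let $\cF$ be the family of $q$-light members of $\FnD$. From now on we replace $q$ by $2^{r+1}q$, also in the definitions of $w$ and $b$. The new value is still at most $1$. Before the change, every non-empty set had $w(X)\ge1/2$. After it, treating isolated vertices separately, we see that every $H\in\cF$ satisfies
\begin{equation}\label{eq:light}
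\sum_{v}1/b(v)\le2\qquad\text{and}\qquad w(X)\ge2^{|X|}\ \text{ for all }X\subseteq V(H).
\end{equation}
In particular, at most $2M$ vertices have $b(v)<M$, for any $M>0$.

In the spirit of Shelah and Spencer~\cite{SS}, we call $X$ \emph{closed} if $w(X')\ge w(X)$ for all $X'\supseteq X$. Every set $S$ lies in a closed set of size at most $\ell|S|$. Indeed, a superset $X$ of $S$ that minimizes $w$ is closed, and it satisfies $2^{|X|}\le w(X)\le w(S)\le n^{|S|}$.

The \emph{boundary} $\partial X$ consists of the vertices of $X$ that lie in an edge of $H$ not contained in $X$. Two vertices are at distance $1$ if they share an edge. With $d=r\Delta\ge4$, a ball of radius $t$ has at most $d^t$ vertices.

Our scales are $y_i=\Lambda^{i-1}$ for $i\ge0$, where $\Lambda=\lceil\ell\rceil^2$. Let $L$ be the largest index with $y_L\le n$, so that $2\le L\le\ell$.

\begin{lemma}\label{lem:chain}
For every $H\in\cF$ there are closed sets $\emptyset=X_0\subseteq X_1\subseteq\dots\subseteq X_L=V(H)$ and sets $P_i\subseteq X_i\setminus X_{i-1}$ for $1\le i<L$ with the following properties.
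\begin{enumerate}
\item For $0\le i<L$ we have $|X_i|\le4d\ell y_i$, and $b(v)\ge y_i$ for all $v\notin X_i$.
\item For $1\le i<L$ the set $X_{i-1}\cup P_i$ is disjoint from $\partial X_i$.
\item For $1\le i<L$ we have $|P_i|=y_i$, and $b(u)\ge n/8$ for all $u\in P_i$. There is an integer $\rho_i\ge1$ with $n/y_i\le d^{5\rho_i}$ such that every $u\in P_i$ is at distance more than $2\rho_i$ from all other vertices of $X_{i-1}\cup P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:light} the empty set is closed and satisfies (1). Suppose that $1\le i<L$ and that $X_{i-1}$ has been found. Then $|X_{i-1}|\le y_i$.

Let $\rho_i$ be the largest integer with $d^{2\rho_i}\le n/(4y_i)$. Since $n/y_i\ge\Lambda$, we have $\rho_i\ge1$ and $n/y_i\le4d^{2\rho_i+2}\le d^{5\rho_i}$. We pick the vertices of $P_i$ greedily. At each step at most $n/4$ vertices are excluded by the condition on $b$, and at most $2y_id^{2\rho_i}\le n/2$ by the distance condition.

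Now take all vertices within distance $1$ of $X_{i-1}\cup P_i$, together with all vertices with $b(v)<y_i$. These are at most $2dy_i+2y_i\le4dy_i$ vertices. Let $X_i$ be a closed set of size at most $4d\ell y_i$ containing them.
\end{proof}

We fix such sets for every $H\in\cF$ and put $P_0=P_L=\emptyset$. The statement that we prove by induction is the following.

\begin{definition}
An $r$-graph $G$ on $[n]$ is \emph{$i$-good} if for every $H\in\cF$ and every $Y\subseteq[n]$ with $|Y|\le|P_i|$ there is an embedding $\varphi$ of $H[X_i]$ into $G$ with $Y\subseteq\varphi(X_i\setminus\partial X_i)$.
\end{definition}

Every $G$ is $0$-good, and an $L$-good hypergraph is $\cF$-universal.

\subsection{There are no cheap covers}
Let $1\le i\le L$, let $G$ be an $r$-graph on $[n]$, let $H\in\cF$ and let $|Y|\le|P_i|$. Consider all injections $\varphi\colon X_i\to[n]$ that embed $H[X_{i-1}]$ into $G$ and satisfy $Y\subseteq\varphi(X_i\setminus\partial X_i)$. Each of them leaves the set
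\[
E(\varphi)=\{\varphi(f)\colon f\in E(H[X_i]),\ f\not\subseteq X_{i-1}\}
\]
of edges that are still needed. Let $\cA_i(G,H,Y)$ be the family of all these sets.

\begin{lemma}\label{lem:nocover}
Let $G$ be $(i-1)$-good. Let $\cU$ be a family of non-empty sets of $r$-subsets of $[n]$ whose $q\ell^9$-weight is at most $\ell^6y_i$. Then some member of $\cA_i(G,H,Y)$ contains no member of $\cU$.
\end{lemma}

\begin{proof}
We regard each $U\in\cU$ as an $r$-graph without isolated vertices. Put
\[
q_1=8\Delta r!\,12^rd^5q\qquad\text{and}\qquad\mu(U)=(2rd\,q_1)^{|U|}.
\]
Since $q_1=O(q)$ and $y_i\le2\ell^2y_{i-1}$, the assumption on the weight gives
\begin{equation}\label{eq:total}
\sum_{U\in\cU}r|U|\,\mu(U)=O(\ell^{-9})\cdot\ell^6y_i\le y_{i-1}/8 .
\end{equation}

\emph{Hiding the heavy vertices.}
Call $x\in[n]$ \emph{heavy} if $\sum_{U\colon x\in V(U)}\mu(U)>1/8$. By~\eqref{eq:total} there are at most $\lfloor y_{i-1}\rfloor=|P_{i-1}|$ heavy vertices. As $G$ is $(i-1)$-good, there is an embedding $\varphi_0$ of $H[X_{i-1}]$ into $G$ that covers all of them by vertices of $X_{i-1}\setminus\partial X_{i-1}$. Writing $R=\varphi_0(X_{i-1})$, we have that
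\begin{equation}\label{eq:notheavy}
\text{no vertex outside $R$ and no vertex of $\varphi_0(\partial X_{i-1})$ is heavy.}
\end{equation}

Choose a set $Z_1\subseteq[n]\setminus R$ of size $|P_i|$ that contains $Y\setminus R$, and let $Z_2=[n]\setminus(R\cup Z_1)$. Then $|Z_2|\ge n/2$. Put $A_1=P_i$ and $A_2=X_i\setminus(X_{i-1}\cup P_i)$, and extend $\varphi_0$ by a random injection as in Lemma~\ref{lem:LLL}. Every outcome $\varphi$ satisfies
\[
Y\subseteq\varphi(X_{i-1}\cup P_i)\subseteq\varphi(X_i\setminus\partial X_i),
\]
by Lemma~\ref{lem:chain}(2) if $i<L$ and trivially if $i=L$. It remains to find an outcome for which $E(\varphi)$ contains no member of $\cU$.

\emph{The bad events.}
Let $U$ be an $r$-graph on a subset of $[n]$ without isolated vertices. A \emph{labelling} of $U$ is an embedding $\alpha$ of $U$ into $H[X_i]$ that agrees with $\varphi_0^{-1}$ on $R$, maps $V(U)\cap Z_j$ into $A_j$ for $j=1,2$, and maps no edge into $X_{i-1}$. We have $U\subseteq E(\varphi)$ only if $\varphi$ extends $\alpha^{-1}$ for some labelling $\alpha$. For $k=|V(U)\setminus R|$, the probability that $\varphi$ extends a given $\alpha^{-1}$ is at most $2^{-k}\pi(U)$, where
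\[
\pi(U)=(6/y_i)^{|V(U)\cap Z_1|}\,(12/n)^{|V(U)\cap Z_2|}.
\]
We will apply Lemma~\ref{lem:LLL} with one bad event for each $U\in\cU$ and each labelling of $U$, and with $\pi(U)$ in the role of $x_\beta$.

Split the edges of $U$ into \emph{pieces}, which are the classes of edges connected through vertices outside $R$. Then $\pi(U)$ is the product of the values of $\pi$ on the pieces, and a labelling of $U$ is determined by labellings of its pieces. A piece is \emph{rooted} if it has a vertex in $R$.

Let $S$ be a piece with $s$ edges and with $j$ vertices in $Z_1$. Let $\alpha$ be a labelling of $S$ and put $D=\alpha(V(S)\setminus R)$. Then $|D|\le rs$, and so
\begin{equation}\label{eq:pi}
\pi(S)\le12^{rs}\,n^{-|D|}\,(n/y_i)^{j}.
\end{equation}
If $S$ is rooted or $j\ge2$, then
\begin{equation}\label{eq:spacing}
(n/y_i)^j\le d^{5s}.
\end{equation}
To see this, consider any of the $j$ vertices $u\in D\cap P_i$. The connected hypergraph $\alpha(S)$ contains a path from $u$ to another vertex of $X_{i-1}\cup P_i$. By Lemma~\ref{lem:chain}(3), the first $\rho_i$ edges of this path lie in the ball of radius $\rho_i$ around $u$, and these balls are disjoint. Thus $j\rho_i\le s$, which gives~\eqref{eq:spacing}.

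We now distinguish three cases.
\begin{itemize}
\item Suppose that $S$ is rooted. Since $X_{i-1}$ is closed, $n^{|D|}q^s\ge w(X_{i-1}\cup D)/w(X_{i-1})\ge1$. By~\eqref{eq:pi} and~\eqref{eq:spacing} we get $\pi(S)\le(12^rd^5q)^s$.
\item Suppose that $S$ is not rooted and $j=0$. For every $u\in D$ we have $n^{|D|}q^s\ge w(D)\ge b(u)$. Hence $\pi(S)\le(12^rq)^s/b(u)$.
\item Suppose that $S$ is not rooted and $j\ge1$. Then $D$ meets $P_i$, so $n^{|D|}q^s\ge w(D)\ge n/8$. Using~\eqref{eq:spacing} if $j\ge2$, we get $\pi(S)\le(12^rd^5q)^s\cdot8/y_i$.
\end{itemize}

We count labellings by~\eqref{eq:maps}. In the first case the label of one vertex is already determined. In the second case we sum over the label $u$ of a fixed vertex and use~\eqref{eq:light}. In the third case a fixed vertex of $V(S)\cap Z_1$ has at most $y_i$ possible labels. In all three cases we obtain
\begin{equation}\label{eq:piece}
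\sum_{\alpha}\pi(S)\le q_1^{s},
\end{equation}
where the sum is over all labellings of $S$.

Next let $v\in X_i\setminus X_{i-1}$ and let $S$ be unrooted. There are at most $rs$ choices for the vertex of $S$ that is labelled $v$, and $b(v)\ge y_{i-1}$ by Lemma~\ref{lem:chain}(1). So the last two cases also give
\begin{equation}\label{eq:piece-v}
\sum_{\alpha\colon v\in\alpha(V(S))}\pi(S)\le rs\,q_1^s/y_{i-1}.
\end{equation}

\emph{Verifying the local lemma.}
By~\eqref{eq:piece}, all labellings of a given $U$ together contribute at most $q_1^{|U|}\le\mu(U)$. By~\eqref{eq:notheavy}, the total contribution at any vertex of $Z_1\cup Z_2$ is therefore at most $1/8$.

Now fix $v\in A_1\cup A_2$. By~\eqref{eq:piece}, \eqref{eq:piece-v} and~\eqref{eq:total}, the labellings that use $v$ on an unrooted piece contribute at most
\[
\sum_{U\in\cU}r|U|\,q_1^{|U|}/y_{i-1}\le1/8 .
\]
If a labelling of $U$ uses $v$ on a rooted piece, then $V(U)$ contains $\varphi_0(z)$ for some $z\in\partial X_{i-1}$ whose distance $t$ from $v$ satisfies $1\le t\le|U|$. In that case $q_1^{|U|}\le(2d)^{-t}\mu(U)$. There are at most $d^t$ vertices $z$ at distance $t$ from $v$, and by~\eqref{eq:notheavy} none of the vertices $\varphi_0(z)$ is heavy. These labellings thus contribute at most
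\[
\sum_{t\ge1}d^t(2d)^{-t}/8=1/8 .
\]
Lemma~\ref{lem:LLL} applies and gives the required $\varphi$.
\end{proof}

\subsection{The union bound}
\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $K$ be as in Theorem~\ref{thm:cover} and put $p'=Kq\ell^9(r\ln n)^K$. Taking $C=K+11$ ensures that $Lp'\le p$. So we may assume that $\Hnp$ contains independent copies $G_1,\dots,G_L$ of $\mathcal H^{(r)}(n,p')$.

Suppose that $G=G_1\cup\dots\cup G_{i-1}$ has been exposed and is $(i-1)$-good. Then $G\cup G_i$ is $i$-good provided that $G_i$ contains a member of every family $\cA_i(G,H,Y)$. A family that contains the empty set needs no attention. For any other family, Lemma~\ref{lem:nocover} and Theorem~\ref{thm:cover} bound the probability of failure by $\exp(-\ell^6y_i)$.

Given $G$, the family $\cA_i(G,H,Y)$ depends only on $Y$ and on the isomorphism type of the triple $(H[X_i],X_{i-1},\partial X_i)$. It does not depend on the rest of $H$. We have $|Y|\le y_i$ and $|X_i|\le\ell^3y_i$, also for $i=L$, and $H[X_i]$ has at most $\Delta|X_i|$ edges. So there are at most $n^{O(\ell^3y_i)}\le\exp(\ell^5y_i)$ different families.

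It follows that $G\cup G_i$ is $i$-good with probability at least $1-\exp(-\ell^5)$. Summing over $i\le L$, we see that a.a.s.\ $\Hnp$ is $L$-good and hence $\cF$-universal.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The members of our family will be disjoint unions of small, pairwise non-isomorphic $\Delta$-regular hypergraphs. As no component is repeated, each of them needs only one copy in the random hypergraph. But there are so many possible components that we can build a member entirely from those that are absent at a few given vertices. The number of components comes from the same count as the bound $\Omega(n^{r-r/\Delta})$ in~\cite{PP}, applied on about $\ln n/\ln\ln n$ vertices.

\subsection{Many well connected hypergraphs}
As $\theta>0$, we have $(r,\Delta)\neq(2,2)$. Hence $\theta\ge1/3$ and $1/r+1/\Delta\le5/6$. Let $k$ be a multiple of $r$, and put $h=\Delta k/r$ and $t_0=3(\Delta+3)$.

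A \emph{tile} is a $\Delta$-regular $r$-graph with $k$ vertices and $h$ edges in which any $t$ edges span at least $rt/\Delta+1$ vertices whenever $1\le t\le h-t_0$.

\begin{lemma}\label{lem:tiles}
There is $c=c(r,\Delta)>0$ such that for large $k$ there are at least $(ck)^{\theta h}$ pairwise non-isomorphic tiles.
\end{lemma}

\begin{proof}
We use the configuration model. Give $\Delta$ points to each of $k$ vertices and $r$ slots to each of $h$ edges, and match the points to the slots uniformly at random. The result is a simple $r$-graph with probability bounded away from zero, see~\cite{Bol,CFMR}.

One edge of a simple $r$-graph spans $r\ge r/\Delta+1$ vertices, and two edges span at least $r+1\ge2r/\Delta+1$ vertices. For $t\ge3$, any $t$ edges that violate the condition span exactly $a=\lceil rt/\Delta\rceil$ vertices. With $Q=\binom{rh}{rt}$, the expected number of such sets of edges is at most
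\begin{equation}\label{eq:first}
\binom ka\binom ht\binom{\Delta a}{rt}\Big/Q .
\end{equation}

For $3\le t<t_0$ this is $O(k^{a+t-rt})=O(1/k)$, because $a<rt/\Delta+1\le(r-1)t$. For $t_0\le t\le h-t_0$ we use $0\le\Delta a-rt<\Delta$ to get
\[
\binom ht\le Q^{1/r},\qquad
\binom ka\le\binom{\Delta k}{\Delta a}^{1/\Delta}\le\Delta k\,Q^{1/\Delta},\qquad
\binom{\Delta a}{rt}\le(\Delta k)^{\Delta}.
\]
Since $Q=\Omega(k^{2t_0})$, the quantity~\eqref{eq:first} is then at most $(\Delta k)^{\Delta+1}Q^{-1/6}=O(k^{-2})$.

Summing over $t$, we find that a positive proportion of all matchings give tiles. Each isomorphism class arises from at most $k!\,h!\,r!^h\Delta!^k$ of the $(\Delta k)!$ matchings. The lemma follows, because $\Delta k-h-k=\theta h$.
\end{proof}

\subsection{The family}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k$ be the least multiple of $r$ with $(ck)^{\theta h}\ge2n$. Then $k=\Theta(\ln n/\ln\ln n)$. Replacing $k$ by $k-r$ changes the left-hand side by a factor $k^{O(1)}$, so minimality gives
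\begin{equation}\label{eq:k}
(ck)^{\theta h}\le2^hn .
\end{equation}
Let $\cF$ consist of all disjoint unions of $\lfloor n/k\rfloor$ pairwise non-isomorphic tiles, padded with fewer than $k$ isolated vertices. Put $p_0=n^{-r/\Delta}$.

We first show that every $H\in\cF$ is $(2\Delta r!\,p_0)$-sparse. As $\inj(\cdot,H)$ is submultiplicative over components, it suffices to consider a connected $T$ with $t\ge1$ edges that embeds into $H$. If $t\le h-t_0$, then $v(T)\ge rt/\Delta+1$, and~\eqref{eq:maps} gives
\[
\inj(T,H)\le n(\Delta r!)^t\le n^{v(T)}(\Delta r!\,p_0)^t .
\]
If $t>h-t_0$, then at most $k^{rt_0}$ non-isomorphic tiles contain $T$, and each occurs at most once in $H$. Since $v(T)\ge rt/\Delta$, we get
\[
\inj(T,H)\le k^{rt_0+1}(\Delta r!)^t\le(2\Delta r!)^t\le n^{v(T)}(2\Delta r!\,p_0)^t .
\]

Now let $p=(ck)^\theta p_0/4$ and fix a set $Y$ of $k$ vertices of $\Hnp$. We have $n^kp_0^h=1$. So by~\eqref{eq:k}, the expected number of copies of a given tile that meet $Y$ is at most
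\[
k^2n^{k-1}p^h=k^2(ck)^{\theta h}4^{-h}/n\le k^22^{-h}=o(1).
\]
By Markov's inequality, a.a.s.\ at least half of the isomorphism classes of tiles have no copy that meets $Y$. These are at least $n$ classes, so some $H\in\cF$ is built from such tiles only. A copy of $H$ would have to cover $Y$ by isolated vertices, and $H$ has fewer than $k$ of them. Thus a.a.s.\ $\Hnp$ is not $\cF$-universal, and $p_u(\cF)\ge p$.
\end{proof}

\subsection{A general problem}
Our upper bound loses a fixed power of $\ln n$ on top of the factor from Lemma~\ref{lem:sparse-light}. It is natural to ask whether this is necessary.

\begin{problem}
Let $\theta>1$. Is it true that every $\cF\subseteq\FnD$ satisfies
\[
p_u(\cF)=O\Big((\ln n/\ln\ln n)^{\theta}\max_{H\in\cF}p_s(H)\Big)\,?
\]
\end{problem}

By Theorem~\ref{thm:lower} this would be best possible. We also leave open whether the price of universality is polylogarithmic without any bound on the degrees. Our proof does not cover this case, because a vertex of very large degree cannot be kept away from the boundary of a small set.

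\section{Proof of Theorem~\ref{thm:Erm}}

We group the vertices by degree as Alon and Asodi~\cite{AA} do, and replace their random edges by linear equations. The idea of choosing the image of a vertex according to labels of its neighbours is reminiscent of H\"aggkvist and Hell~\cite{HH}.

\begin{proof}[Proof of Theorem~\ref{thm:Erm}]
Let $m$ be large, $L=\log_2m$ and $k=\lfloor L/10\rfloor$. Let $i_0=i_0(r)$ be a large constant and put $n_i=\lceil2^im/L\rceil$. Let $I$ be the least index with $n_I\ge rm$.

\emph{The construction.}
A \emph{label} is a triple $(\xi,\eta,x)$ of binary strings of length $k$. The vertex set consists of a set $V_*$ of size $2\lceil m/L^2\rceil$ and sets $V_{i_0},\dots,V_I$. Here $V_i$ has $\lceil2n_i/2^{3k}\rceil$ vertices with each label. Thus $|V_i|\le3n_i$, and there are $O(m)$ vertices in total.

For $i>i_0$ let $\mathbb F_i$ be the field with $2^{(r+1)i}$ elements and put $k_i=\lfloor k/((r+1)i)\rfloor$. A vertex $v\in V_i$ \emph{accepts} a vertex $u\notin V_*$ if
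\begin{equation}\label{eq:accept}
\langle x_v,\xi_u\rangle=\eta_u .
\end{equation}
In this equation, initial segments of $x_v$ and $\xi_u$ are read as vectors in $\mathbb F_i^{k_i}$, and an initial segment of $\eta_u$ as an element of $\mathbb F_i$. A vertex of $V_{i_0}$ accepts every vertex outside $V_*$.

All $r$-sets with at most one vertex outside $V_*$ are edges. Any other $r$-set is an edge if, for the largest $i$ such that it meets $V_i$, one of its vertices in $V_i$ accepts another of its vertices.

For $i>i_0$, a vertex of $V_i$ accepts exactly a $2^{-(r+1)i}$ proportion of each $V_j$. So the number of edges is
\[
O\Big(m\,(m/L^2)^{r-1}+n_{i_0}^r+\sum_{i>i_0}n_i^r\,2^{-(r+1)i}\Big)=O(m^r/L^r).
\]

\emph{The embedding.}
Let $H\in\Erm$ and order its vertices by decreasing degree. The $j$-th vertex has degree at most $rm/j$. Let $U_*$ consist of the first $\lceil m/L^2\rceil$ vertices. Put each other vertex into $U_i$, where $i\ge i_0$ is the least index such that its position is at most $n_i$.

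For $v\notin U_*$ let $N(v)$ be the set of earlier vertices outside $U_*$ that share an edge with $v$. If $v\in U_i$ with $i>i_0$, then $|N(v)|\le2r^2L/2^i\le k_i/2$ by the choice of $i_0$.

For all $v\notin U_*$ choose $\xi_v$ and $\eta_v$ independently and uniformly at random. Call $v\in U_i$ with $i>i_0$ \emph{bad} if the vectors $\xi_u$ with $u\in N(v)$ are linearly dependent over $\mathbb F_i$. This has probability at most $|\mathbb F_i|^{-k_i/2}\le m^{-1/30}$. So a.a.s.\ there are at most $m/L^2$ bad vertices. If $v$ is bad or lies in $U_{i_0}$, choose $x_v$ uniformly at random. Otherwise choose $x_v$ uniformly among the strings that satisfy~\eqref{eq:accept} for all $u\in N(v)$.

The right-hand sides $\eta_u$ are independent and uniform, so the label of each $v$ is uniformly distributed. Vertices outside $U_*$ have degree at most $rL^2$. Hence, for each $v$, the labels of $v$ and $v'$ are independent for all but $O(L^4)$ vertices $v'$. By Chebyshev's inequality, more than $2n_i/2^{3k}$ vertices of $U_i$ receive a given label with probability $O(L^42^{3k}/n_i)$. There are at most $m^{3/10}$ labels, so a.a.s.\ this happens for no $i$ and no label.

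We can therefore map $U_*$ and the bad vertices injectively into $V_*$, and each remaining vertex of $U_i$ injectively to a vertex of $V_i$ with its label. If an edge of $H$ has at least two vertices that are mapped outside $V_*$, then the image of the last of them accepts the images of the others. Thus every edge of $H$ is mapped to an edge.
\end{proof}

\end{document}
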